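\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathscr G}
\newcommand{\un}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\eve}{\mathtt e}
\newcommand{\var}[1]{\lVert #1\rVert_{\mathrm{var}}}

\title{\textbf{The Eve property for CSBP\\ in varying and random environments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duquesne and Labb\'e classified the asymptotic frequencies of the ancestors of a time-homogeneous continuous state branching process. We solve the same problem in an arbitrary time-dependent environment, with no moment assumption. In the absence of absorption, the frequencies converge almost surely in total variation, and their limit is governed by an open subset of $(0,\infty)$, which can be any open set. We then show that the homogeneous criteria remain valid under every stationary ergodic multiplicative noise satisfying a first moment condition. For L\'evy noise this condition is integrability, and it is necessary.
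\end{abstract}

\section{Introduction}

A continuous state branching process (CSBP) started from $x$ describes the joint progeny of a continuum $[0,x]$ of ancestors. The population has an \emph{Eve} when the descendants of one ancestor end up forming almost all of it. Otherwise it is shared between several \emph{settlers} and possibly some \emph{dust}. This paper answers the following question: \textit{which of these outcomes occurs when the reproduction law changes with time?}

The name Eve goes back to Bertoin and Le Gall \cite{BLG}. For time-homogeneous CSBP, the problem was posed by Labb\'e \cite{Lab} and solved by Duquesne and Labb\'e \cite{DL}. Foucart and Ma \cite{FM} refined the solution, in the same setting, by describing the growth rates of the families through extremal processes. CSBP in varying environments were introduced and constructed in \cite{BS,FL,GHP}, and CSBP in L\'evy environments in \cite{BPS,HLX,PP}. To our knowledge, their asymptotic frequencies have not been determined. The closest results concern the total size of Galton--Watson processes, and we discuss them after our statements.

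We first set up the model. A \emph{Bernstein function} is a function of the form
\begin{equation}\label{bern}
\phi(\lambda)=a+d\lambda+\int_{(0,\infty)}(1-e^{-\lambda r})\,\varrho(dr),\qquad \lambda\in(0,\infty),
\end{equation}
where $a,d\ge0$ and $\int(1\wedge r)\varrho(dr)<\infty$. If $\phi$ is not constant, it is an increasing concave bijection onto an interval $(a,b)$, and $0<\lambda\phi'(\lambda)\le\phi(\lambda)$. Bernstein functions are stable under composition and under finite pointwise limits. In the latter case the convergence is locally uniform and the derivatives converge \cite[Chapter 3]{SSV}.

An \emph{environment} is a family $(u_{s,t})_{0\le s\le t}$ of non-constant Bernstein functions such that
\[
u_{r,t}=u_{r,s}\circ u_{s,t}\quad(r\le s\le t)\qquad\text{and}\qquad \lim_{t\downarrow s}u_{s,t}(\lambda)=u_{s,s}(\lambda)=\lambda .
\]
Nothing else is required, so fixed times of discontinuity and discrete generations are allowed. We set $u_t=u_{0,t}$. We denote its range by $(\kappa_t,v_t)$ and its drift by $d_t$, and we put $n_t=\lim_{\lambda\to\infty}(u_t(\lambda)-d_t\lambda)\in[0,\infty]$. Throughout, $x\in(0,\infty)$ is fixed and $\ell$ is Lebesgue measure.

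\begin{theorem}\label{construc}
For every environment there is a Markov process $(\cZ_t)_{t\ge0}$ of $[0,\infty]$-valued measures on $[0,x]$, with $\cZ_0=\ell$ and natural filtration $(\cG_t)$, such that
\begin{equation}\label{branch}
\bE\big[e^{-\sum_k\lambda_k\cZ_t(U_k)}\,\big|\,\cG_s\big]=e^{-\sum_k u_{s,t}(\lambda_k)\cZ_s(U_k)}
\end{equation}
for $s\le t$, disjoint Borel sets $U_1,\dots,U_n$ and $\lambda_1,\dots,\lambda_n>0$. Set $Z_t=\cZ_t([0,x])$. There are a random time $\zeta\in(0,\infty]$ and a weakly right-continuous process $(M_t)_{t<\zeta}$ of probability measures such that, for each $t$, a.s.\ $\{t<\zeta\}=\{0<Z_t<\infty\}$ and $M_t=\cZ_t/Z_t$ on this event.
\end{theorem}

In the homogeneous case, $M$ is the frequency process of \cite{DL}. Limits and suprema in time of $\cZ$ and $Z$ are taken along rationals, which makes no difference for right-continuous versions. Statements about $M$ hold along all real times. We write $\var{m-m'}=\sup_U|m(U)-m'(U)|$ and use the vocabulary of \cite{DL}.

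\begin{definition}
Suppose that $M_t$ converges in total variation, as $t\uparrow\zeta$, to a limit of the form $c\,\ell+\sum_y p_y\delta_y$. The atoms of the limit are the \emph{settlers}, and there is \emph{dust} if $c>0$. If the limit is a Dirac mass $\delta_\eve$, the population has an \emph{Eve}. If moreover $\zeta<\infty$, we set $M_t=\delta_\eve$ for $t\ge\zeta$ and speak of an \emph{Eve in finite time}.
\end{definition}

As $t\to\infty$, $\kappa_t$ increases to a limit $\kappa$ and $v_t$ decreases to a limit $v$, and $\bP(\zeta=\infty)=e^{-x\kappa}-e^{-xv}$. For $\theta\in(\kappa_t,v_t)$ we define
\[
h_t(\theta)=u_t^{-1}(\theta)\qquad\text{and}\qquad g_t(\theta)=h_t(\theta)\,u_t'(h_t(\theta)).
\]
We shall see that for $\theta\in(\kappa,v)$, $g_t(\theta)$ decreases to a limit $g(\theta)$. The classification is expressed through the set
\[
O=\{\theta\in(\kappa,v):g(\theta)>0\}.
\]

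\begin{theorem}\label{general}
Consider any environment with $\kappa<v$. The set $O$ is open. For each connected component $I=(a,b)$ of $O$, fix $\theta_I\in I$. Then $\phi_I(\lambda)=\lim_{t\to\infty}u_t(\lambda h_t(\theta_I))$ is a Bernstein function with range $I$. The events
\[
E_I=\big\{h_t(\theta_I)Z_t\text{ has a limit in }(0,\infty)\big\}
\]
are disjoint subsets of $\{\zeta=\infty\}$, and $\bP(E_I)=e^{-xa}-e^{-xb}$. Almost surely on $\{\zeta=\infty\}$, $M_t$ converges in total variation to a limit $M_\infty$, which is described as follows.
\begin{itemize}
\item[(i)] On $E_*=\{\zeta=\infty\}\setminus\bigcup_IE_I$, there is an Eve.
\item[(ii)] Given $E_I$, $M_\infty$ has the law of $dW/W_x$, where $(W_y)_{y\le x}$ is a subordinator with Laplace exponent $\phi_I-a$, conditioned on $W_x>0$. Moreover:
\begin{itemize}
\item[(ii-a)] If $b<\infty$, there is no dust, and the number of settlers is a Poisson variable of mean $x(b-a)$ conditioned to be positive.
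\item[(ii-b)] If $b=\infty$, there is no Eve, and there is dust iff $\lim_t d_th_t(\theta_I)>0$. The limit $n_\infty=\lim_tn_t$ exists. If it is finite, there is dust and the number of settlers is Poisson with mean $x(n_\infty-a)$. Otherwise the settlers are dense in $[0,x]$.
\end{itemize}
\end{itemize}
\end{theorem}

We next compute $O$ for the usual model of random environment. Let
\[
\Psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda r}-1+\lambda r\un_{\{r<1\}}\big)\pi(dr)
\]
be a branching mechanism: $\alpha\in\R$, $\beta\ge0$ and $\int(1\wedge r^2)\pi(dr)<\infty$. It is assumed throughout to be non-linear. Set $D=\lim_{\lambda\to\infty}\Psi(\lambda)/\lambda$ and $\gamma=\sup\{\lambda\ge0:\Psi(\lambda)\le0\}$. The mechanism has finite variation iff $D<\infty$. Also, $\gamma>0$ iff $\Psi'(0+)<0$, and $\gamma<\infty$ iff $D>0$.

Let $\xi$ be a cadlag real function with $\xi_0=0$. In the \emph{environment $(\Psi,\xi)$}, the population branches according to $\Psi$ and is in addition multiplied by $e^{\xi_t-\xi_s}$ between times $s$ and $t$. Precisely,
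\begin{equation}\label{modul}
u_{s,t}(\lambda)=e^{-\xi_s}w_s,\qquad\text{where}\quad \partial_sw_s=e^{\xi_s}\Psi(e^{-\xi_s}w_s)\ \text{ a.e.},\quad w_t=e^{\xi_t}\lambda ,
\end{equation}
and $w$ is absolutely continuous. For a L\'evy process $\xi$, this is the quenched law of the process of \cite{HLX,PP}. More generally, we let $\xi$ be random, with law $\bQ$ and with stationary ergodic increments. Writing $\xi^*_\delta=\sup_{0\le t\le\delta}|\xi_t|$, we assume that
\begin{equation}\label{hyp}
\lim_{K\to\infty}\ \limsup_{\delta\to0}\ \delta^{-1}\,\bQ\big[(\xi^*_\delta-K)_+\big]=0 .
\end{equation}
This holds for integrable L\'evy processes, for processes whose variation on $[0,1]$ is integrable, and for fractional Brownian motions (Remark \ref{examples}). We also assume that $\bQ[\xi_1]=0$, which is no restriction since a drift of $\xi$ can be moved into $\alpha$. The probability $\bP$ refers to the population given $\xi$. Consider the three events
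\[
A=\{\zeta<\infty\},\qquad B=\{\zeta=\infty;\ Z_t\to\infty\},\qquad C=\{\zeta=\infty;\ Z_t\to0\}.
\]

\begin{theorem}\label{ergodic}
Let $\Psi$ be any non-linear branching mechanism, and let $\xi$ have centred stationary ergodic increments satisfying \eqref{hyp}. For $\bQ$-a.e.\ $\xi$ there is $\Gamma=\Gamma(\xi)\in[0,\infty]$ such that
\[
\bP(Z_t\to0)=e^{-x\Gamma}=1-\bP(Z_t\to\infty).
\]
One has $\Gamma>0$ iff $\gamma>0$, and $\Gamma<\infty$ iff $\gamma<\infty$. Moreover, the following holds $\bP$-a.s.
\begin{itemize}
\item[(i)] On $A$, there is an Eve in finite time.
\item[(ii)] On $B$:
\begin{itemize}
\item[(ii-a)] If $\Psi'(0+)=-\infty$, there is an Eve.
\item[(ii-b)] If $\Psi'(0+)>-\infty$ and $\gamma<\infty$, there is no dust. Given $B$, the number of settlers is a Poisson variable of mean $x\Gamma$ conditioned to be positive.
\item[(ii-c)] If $\Psi'(0+)>-\infty$ and $\gamma=\infty$, there is no dust and the settlers are dense.
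\end{itemize}
\item[(iii)] On $C$:
\begin{itemize}
\item[(iii-a)] If $D=\infty$, there is an Eve.
\item[(iii-b)] If $D<\infty$, there is dust iff $\int_{(0,1)}r\log(1/r)\,\pi(dr)<\infty$. If $\pi$ is infinite, the settlers are dense. If $\pi$ is finite, their number given $C$ is Poisson with mean
\[
x\Big(\pi((0,\infty))\int_0^\infty e^{\xi_t-Dt}dt-\Gamma\Big).
\]
\end{itemize}
\end{itemize}
\end{theorem}

For $\xi=0$ we have $\Gamma=\gamma$, the last mean equals $\frac xD\int e^{-\gamma r}\pi(dr)$, and Theorem \ref{ergodic} reduces to the main theorem of \cite{DL}. That theorem is not used in our proofs. The last result shows that the generality of Theorem \ref{general} is needed, and that Theorem \ref{ergodic} is optimal for L\'evy environments.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] Let $\Psi_0(\lambda)=\lambda(\lambda-1)/(\lambda+1)$. For every open set $G\subset(0,\infty)$ there is a step function $\xi$ such that, in the environment $(\Psi_0,\xi)$, $\zeta=\infty$ a.s.\ and $O=G$.
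\item[(ii)] Let $\xi$ be any L\'evy process with $\bQ[|\xi_1|]=\infty$. Then there is a non-linear $\Psi$ for which one of the following holds almost surely: none of $A,B,C$ occurs; or $\Psi'(0+)=-\infty$, $B$ occurs and there is no Eve; or $D=\infty$, $C$ occurs and there is no Eve.
\end{itemize}
\end{theorem}

In Theorem \ref{ergodic}, the only possible components of $O$ are $(0,\Gamma)$ and $(\Gamma,\infty)$. In general, $O$ may for instance be the complement of a Cantor set of positive measure. There are then infinitely many deterministic scales, each with its own law of settlers, and $E_*$ also has positive probability.

Let us compare with the discrete theory and indicate what we borrow. The martingales $\exp(-h_t(\theta)Z_t)$ are those of Grey \cite{Grey74}. The set $O$ is the analogue of the set of irregular points of Schuh and Barbour \cite{SB} for Galton--Watson processes with infinite mean; see Hong and Zhang \cite{HZ} for random environments. MacPhee and Schuh \cite{MS} and D'Souza \cite{DS} found Galton--Watson processes in varying environments with several, and even infinitely many, rates of growth. Iyer \cite{Iyer} recently characterised their growth scales. The norming constants of Tanny \cite{Tanny} are a discrete counterpart of the single scale behind Theorem \ref{ergodic} (ii-b) and (ii-c). Proportions of families were used as martingales by Grey \cite{Grey80}, and Lemmas \ref{hetero} and \ref{mart} below adapt computations of \cite{DL}.

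The arguments of \cite{DL} rely on the identity $u_t'(\lambda)=\Psi(u_t(\lambda))/\Psi(\lambda)$, which is lost when the environment varies. Two ingredients replace it. The first is a balance for the probability that two individuals have distinct ancestors, formula \eqref{balance}. It yields both the Eve and the convergence in total variation, without a cluster decomposition. The second is a mass transport inequality for the flow $h_t$, Lemma \ref{transport}, which needs no independence in the environment.

Section \ref{secM} constructs $M$ and treats absorption, namely Theorem \ref{ergodic} (i). Section \ref{secgen} proves Theorem \ref{general}. The rest of Theorem \ref{ergodic} is proved in Section \ref{secerg}, and Theorem \ref{sharp} in Section \ref{secsharp}.

\section{Construction of M.}\label{secM}

\subsection{Preliminary estimates.}

Let $\phi$ be as in \eqref{bern} and let $m$ be a finite measure on $[0,x]$. Let $\sum_i\delta_{(y_i,r_i)}$ be a Poisson point measure on $[0,x]\times(0,\infty]$ with intensity $m\otimes(\varrho+a\delta_\infty)$. We denote by $K_\phi(m,\cdot)$ the law of $d\cdot m+\sum_ir_i\delta_{y_i}$. A random measure with law $K_\phi(\ell,\cdot)$ is called a \emph{$\phi$-measure}. The \emph{dyadic intervals of level $n$} are the $[kx2^{-n},(k+1)x2^{-n})$, the point $x$ being added to the last one. For a probability measure $m$ we set $H(m)=1-\sum_ym(\{y\})^2$, which vanishes iff $m$ is a Dirac mass. We use the convention $\infty\cdot e^{-\infty}=0$.

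\begin{lemma}\label{hetero}
Let $\phi$ be non-constant with range $(a,b)$, and let $\cW$ be a $\phi$-measure of total mass $w$. Then $\bP(0<w<\infty)=e^{-xa}-e^{-xb}$ and
\[
\bE\big[H(\cW/w);\,0<w<\infty\big]=x^2\int_a^b\phi^{-1}(\theta)\,\phi'(\phi^{-1}(\theta))\,e^{-x\theta}d\theta .
\]
\end{lemma}

\begin{proof}
The first claim follows from $\bE[e^{-\lambda w}]=e^{-x\phi(\lambda)}$. For disjoint $U,U'$, independence gives
\[
\bE[\cW(U)\cW(U')e^{-\lambda w}]=\ell(U)\ell(U')\phi'(\lambda)^2e^{-x\phi(\lambda)}.
\]
Integrate against $\lambda\,d\lambda$, using $w^{-2}=\int_0^\infty\lambda e^{-\lambda w}d\lambda$. Then sum over ordered pairs of distinct dyadic intervals of level $n$ and let $n\to\infty$. By monotone convergence, the expectation in the statement is $x^2\int_0^\infty\lambda\phi'(\lambda)^2e^{-x\phi(\lambda)}d\lambda$. It remains to set $\theta=\phi(\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{construc}.}

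We take as state space the sums of a finite measure and of finitely many infinite atoms. This is a standard Borel space. We extend $K_\phi$ to it by leaving the infinite atoms unchanged. By the exponential formula for Poisson measures, the kernels $K_{u_{s,t}}$ have the Laplace functionals in \eqref{branch}. These functionals determine the kernels, so the Chapman--Kolmogorov equation holds and Kolmogorov's theorem provides $\cZ$.

Note that $\cZ_t$ is a $u_t$-measure, that the processes $\cZ(U)$ attached to disjoint sets are independent, and that $0$ and $\infty$ are absorbing for each of them. Let $\zeta$ be the infimum of the rationals $t$ such that $Z_t\in\{0,\infty\}$. The functions $\kappa_t=\inf_\lambda u_t(\lambda)$ and $v_t=\sup_\lambda u_t(\lambda)$ are respectively non-decreasing and non-increasing, so they inherit the right-continuity of $u_t$. Since $\bP(0<Z_t<\infty)=e^{-x\kappa_t}-e^{-xv_t}$, we get $\{t<\zeta\}=\{0<Z_t<\infty\}$ a.s.\ for each $t$. For rational $t<\zeta$ we set $M_t=\cZ_t/Z_t$.

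\begin{lemma}\label{mart}
For rationals $s\le t$ and every bounded Borel function $\varphi$, a.s.\ on $\{s<\zeta\}$,
\[
\bE\big[M_t(\varphi)\un_{\{t<\zeta\}}\,\big|\,\cG_s\big]=M_s(\varphi)\,\bP(t<\zeta\,|\,\cG_s).
\]
\end{lemma}

\begin{proof}
Apply \eqref{branch} to a set $U$ and its complement, and differentiate in the first parameter:
\[
\bE[\cZ_t(U)e^{-\lambda Z_t}|\cG_s]=\cZ_s(U)\,u_{s,t}'(\lambda)\,e^{-u_{s,t}(\lambda)Z_s}.
\]
After integration in $\lambda$, the left side is $\bE[M_t(U)\un_{\{t<\zeta\}}|\cG_s]$. The right side is $M_s(U)(e^{-u_{s,t}(0+)Z_s}-e^{-u_{s,t}(\infty)Z_s})=M_s(U)\bP(t<\zeta|\cG_s)$.
\end{proof}

Thus $M_t(\varphi)\un_{\{t<\zeta\}}$ is a bounded supermartingale when $\varphi\ge0$. We use this for a countable dense family of nonnegative continuous functions. Almost surely, along rationals, $M$ has weak right limits on $[0,\zeta)$, and it has a weak limit $M_\infty$ at infinity on $\{\zeta=\infty\}$. For fixed $t$ and $U$, \eqref{branch} shows that $\cZ_q(U)\to\cZ_t(U)$ in probability as $q\downarrow t$. Hence the process of right limits is the required version of $M$. \qed

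\medskip

The variation norm is weakly lower semicontinuous. So for every probability measure $m$,
\begin{equation}\label{lsc}
\var{M_t-m}\le\liminf_{q\downarrow t,\ q\text{ rational}}\var{M_q-m}.
\end{equation}
It therefore suffices to prove the convergence of $M$ along rationals, and from now on the population is only observed at rational times.

\subsection{The flow of the environment $(\Psi,\xi)$.}\label{secflow}

Here $\xi$ is any cadlag function with $\xi_0=0$. Set $f(y)=e^{-y}\Psi(e^y)$, so that $f(-\infty)=\Psi'(0+)$ and $f(\infty)=D$. With $\lambda=e^y$ and $k(z)=1-(1+z)e^{-z}=\int_0^zse^{-s}ds$, we have
\[
f'(y)=\beta\lambda+\lambda^{-1}\int k(\lambda r)\,\pi(dr).
\]
Since $0\le zk'(z)\le2k(z)$, one more differentiation gives
\begin{equation}\label{harnack}
f'>0\qquad\text{and}\qquad|f''|\le f' .
\end{equation}
In logarithmic coordinates, the equation in \eqref{modul} becomes
\begin{equation}\label{Y}
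Y_t=y-\xi_t+\int_0^tf(Y_s)\,ds .
\end{equation}
This is the ordinary differential equation $V'=f(V-\xi)$ for $V=Y+\xi$. As $f$ is smooth and increasing, its solutions are unique and do not blow up backward in time. So $u_{s,t}$ is well defined and injective, it satisfies the composition rule, and it tends to the identity as $t\downarrow s$. If $\xi$ is a step function, $u_{s,t}$ is a composition of dilations and of Laplace exponents of the homogeneous CSBP, hence a Bernstein function. The general case follows by uniform approximation of $\xi$ and Gronwall's lemma. Thus \eqref{modul} defines an environment.

Forward in time, the solution $Y_t(y)=Y_t(\xi,y)$ of \eqref{Y} may blow up to $+\infty$ or to $-\infty$, and we then keep it at that value. It is non-decreasing in $y$, and it is finite iff $e^y\in(\kappa_t,v_t)$. In that case
\begin{equation}\label{jac}
h_t(e^y)=e^{Y_t(y)},\qquad \partial_yY_t(y)=\exp\int_0^tf'(Y_s(y))\,ds,\qquad g_t(e^y)=\frac{e^y}{\partial_yY_t(y)} .
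\end{equation}
In particular the distance between two finite solutions increases with time. For $e^y\in(\kappa,v)$ we get
\begin{equation}\label{J}
e^y\in O\iff J(y):=\int_0^\infty f'(Y_t(y))\,dt<\infty .
\end{equation}

\begin{remark}
The same computation applies when $\partial_su_{s,t}=\Psi_s(u_{s,t})$ for mechanisms $\Psi_s$ with locally integrable characteristics $(\alpha_s,\beta_s,\pi_s)$, as in \cite{GHP}. Since $k(z)$ is comparable to $(1\wedge z)^2$, a point $\theta\in(\kappa,v)$ then belongs to $O$ iff
\[
\int_0^\infty\Big(\beta_th_t(\theta)+\frac1{h_t(\theta)}\int\big(1\wedge rh_t(\theta)\big)^2\pi_t(dr)\Big)dt<\infty .
\]
\end{remark}

\begin{lemma}\label{cont}
In the environment $(\Psi,\xi)$, the functions $\kappa_t$ and $v_t$ are continuous with values in $[0,\infty]$. Moreover, for each $T$, $\sup_{\delta\le t\le T}u_{t-\delta,t}(0+)=o(\delta)$ as $\delta\to0$.
\end{lemma}

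\begin{proof}
Right-continuity is already known. If $v_{t-}>v_t$, two solutions $Y^1<Y^2$ blow up to $+\infty$ exactly at time $t$, which forces $D=\infty$. Set $V^i=Y^i+\xi-\xi_{t-}$ and fix $\ee>0$. Just before $t$ we have $0<f(V^i-\ee)\le (V^i)'\le f(V^i+\ee)$. With $\Phi(y)=\int_y^\infty dz/f(z)$, integration gives
\[
\Phi(V^i_s+\ee)\le t-s\le\Phi(V^i_s-\ee)
\]
for $s$ close to $t$. So $\Phi$ is finite and strictly decreasing near $\infty$, and $V^2_s-V^1_s\le2\ee$. For small $\ee$ this contradicts $V_s^2-V_s^1\ge Y^2_0-Y^1_0$. The argument for $\kappa_t$ is symmetric.

Next let $c=e^{\xi_T^*}$ and $\omega(z)=c\sup_{[0,cz]}|\Psi|$. The function $w$ in \eqref{modul} satisfies $|w'|\le\omega(w)$, and $\omega(0+)=0$. Given $\ee>0$, choose $\eta>0$ with $\omega(\eta)\le\ee$. If $w_t+\ee\delta<\eta$, then $w\le w_t+\ee\delta$ on $[t-\delta,t]$. Letting $\lambda\to0$ yields $u_{t-\delta,t}(0+)\le c\,\ee\delta$ for $\delta<\eta/\ee$.
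\end{proof}

\subsection{Proof of Theorem \ref{ergodic} (i).}

The argument is valid for every cadlag $\xi$. The extinction time and the explosion time of $\cZ(U)$ have distribution functions $e^{-\ell(U)v_t}$ and $1-e^{-\ell(U)\kappa_t}$. By Lemma \ref{cont} they have no atom in $[0,\infty)$. By independence, a.s.\ no two disjoint dyadic intervals die out, or explode, at the same finite time.

\smallskip
\noindent\textbf{Extinction.} Let $t_*=\inf\{t:v_t<\infty\}$, which we may assume finite. By continuity $v_{t_*}=\infty$, so extinction a.s.\ does not occur by time $t_*$. Hence, on extinction, there is a rational $q<\zeta$ with $v_q<\infty$, and $\cZ_q$ is a finite sum of atoms. The complement of these atoms is a union of dyadic intervals of zero mass, so it keeps zero mass afterwards. Take a dyadic partition separating the atoms. One of its intervals dies out strictly after the others. Thus $M_t$ equals a fixed Dirac mass for $t$ close to $\zeta$.

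\smallskip
\noindent\textbf{Explosion.} For rational $T$, $\exp(-u_{t,T}(1)\cZ_t(U))$, $t\le T$, is a martingale, and $\log u_{t,T}(1)$ is bounded in $t$. A nonnegative martingale has left limits, and it is bounded away from $0$ on the event that its final value is positive. Consequently
\begin{equation}\label{bdd}
\sup_{t\le T}\cZ_t(U)<\infty\quad\text{a.s.\ on }\{\cZ_T(U)<\infty\},
\end{equation}
and on $\{\zeta<\infty,\ \sup_{t<\zeta}Z_t=\infty\}$ we have $Z_t\to\infty$ as $t\uparrow\zeta$.

Now fix an integer $T$. The probability that $Z_{j/n}\le K$ and $Z_{(j+1)/n}=\infty$ for some $j<nT$ is at most $nTK\sup_tu_{t-1/n,t}(0+)$. By Lemma \ref{cont} it tends to $0$ as $n\to\infty$, for every $K$. Hence a.s.\ on $\{Z_T=\infty\}$ we have $\sup_{t<\zeta}Z_t=\infty$, and so $Z_t\to\infty$ as $t\uparrow\zeta$.

Let $S$ be the finite set of infinite atoms of $\cZ_T$. Let $U_n$ be the union of the dyadic intervals of level $n$ that do not meet $S$. Given $U_n$, the processes attached to these intervals are independent, and each is conditioned to be finite at time $T$. Given $\{Z_T<\infty\}$, the same is true of all $2^n$ intervals. Therefore
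\[
\bP\big(\sup_{t\le T}\cZ_t(U_n)>K\big)\le\bP\big(\sup_{t\le T}Z_t>K\,\big|\,Z_T<\infty\big).
\]
Let $n\to\infty$ and then $K\to\infty$. By \eqref{bdd}, $\sup_{t\le T}\cZ_t([0,x]\setminus S)<\infty$ a.s. On $\{Z_T=\infty\}$, take a dyadic partition separating the points of $S$. Exactly one of its intervals explodes at time $\zeta$, and we let $\eve$ be the point of $S$ that it contains. By \eqref{bdd}, the masses of the other points of $S$ are bounded on $[0,\zeta)$. So $\cZ_t([0,x]\setminus\{\eve\})$ stays bounded while $Z_t\to\infty$, and $\var{M_t-\delta_\eve}\to0$ as $t\uparrow\zeta$. \qed

\section{Proof of Theorem \ref{general}.}\label{secgen}

In this section the environment is arbitrary and $\kappa<v$.

\subsection{Grey martingales in a varying environment.}

For $\theta\in(\kappa,v)$ we consider the Bernstein function $\phi^\theta_t(\lambda)=u_t(\lambda h_t(\theta))$. It satisfies $\phi_t^\theta(1)=\theta$ and $(\phi_t^\theta)'(1)=g_t(\theta)$.

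\begin{lemma}\label{scales}
As $t\to\infty$, $\phi_t^\theta$ converges to a Bernstein function $\phi^\theta$, and $g_t(\theta)$ decreases to $g(\theta)=(\phi^\theta)'(1)$. Moreover:
\begin{itemize}
\item[(a)] $O$ is open. If $\theta\in O$, the range of $\phi^\theta$ is the component of $O$ containing $\theta$, and $g(\phi^\theta(\lambda))=\lambda(\phi^\theta)'(\lambda)$ for all $\lambda$.
\item[(b)] For $\theta<\theta'$ in $(\kappa,v)$, the ratio $h_t(\theta')/h_t(\theta)$ is non-decreasing in $t$. Its limit is finite iff $\theta$ and $\theta'$ lie in the same component of $O$.
\item[(c)] Let $I=(a,b)$ be a component of $O$, and let $d_I$ and $\varrho_I$ be the drift and the L\'evy measure of $\phi_I=\phi^{\theta_I}$. Then $d_th_t(\theta_I)$ decreases to $d_I$. If $b=\infty$, then $n_t$ increases to $a+\varrho_I((0,\infty))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s\le t$. We have $u_{s,t}(h_t(\theta))=h_s(\theta)$. By concavity, $u_{s,t}(\lambda h_t(\theta))\le\lambda h_s(\theta)$ for $\lambda\ge1$, and the reverse inequality holds for $\lambda\le1$. Hence $\phi^\theta_t(\lambda)$ is non-increasing in $t$ for $\lambda\ge1$ and non-decreasing for $\lambda\le1$. It lies between $\theta$ and $\lambda\theta$, so it converges. Taking derivatives at $\lambda=1$ gives the claim on $g_t$. In particular, $\theta\in O$ iff $\phi^\theta$ is not constant.

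(a) Let $\theta\in O$. The range of $\phi^\theta$ is an open interval contained in $[\kappa,v]$, hence in $(\kappa,v)$. Let $\theta'=\phi^\theta(\lambda)$. Since $\phi^\theta$ is strictly increasing,
\begin{equation}\label{ratio}
h_t(\theta')/h_t(\theta)=(\phi^\theta_t)^{-1}(\theta')\longrightarrow\lambda .
\end{equation}
Therefore $\phi^{\theta'}=\phi^\theta(\lambda\,\cdot)$ and $g(\theta')=\lambda(\phi^\theta)'(\lambda)>0$. So every point of the range of $\phi^\theta$ belongs to $O$ and yields the same range. These ranges thus partition $O$ into open intervals, which must be its components.

(b) The ratio equals $\exp\int_\theta^{\theta'}dw/g_t(w)$, so it is non-decreasing. Within a component it is bounded, by \eqref{ratio}. Conversely, if it is bounded by $\lambda$, then $\phi^\theta(\lambda)\ge\theta'>\phi^\theta(1)$. So $\phi^\theta$ is not constant and $\theta'$ is in its range.

(c) For $\lambda\ge1$, the quantity $\phi_t^{\theta_I}(\lambda)/\lambda$ is non-increasing in both $t$ and $\lambda$. Exchanging the two limits gives the first claim. Next, for $\phi$ as in \eqref{bern},
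\[
\phi(\lambda)-\lambda\phi'(\lambda)=a+\int\big(1-(1+\lambda r)e^{-\lambda r}\big)\varrho(dr)
\]
increases to $a+\varrho((0,\infty))$ as $\lambda\to\infty$. Let $b=\infty$, so that $v_t=\infty$ for all $t$. As $\theta\to\infty$, $\theta-g_t(\theta)$ then increases to $n_t$, and by (a), $\theta-g(\theta)$ increases to $a+\varrho_I((0,\infty))$. Since $\theta-g_t(\theta)$ is also non-decreasing in $t$, the two limits can again be exchanged.
\end{proof}

For $\theta\in(\kappa,v)$ and a Borel set $U$, the process $\exp(-h_t(\theta)\cZ_t(U))$ is a bounded martingale by \eqref{branch}. Hence
\begin{equation}\label{W}
W^\theta(U)=\lim_{t\to\infty}h_t(\theta)\cZ_t(U)\in[0,\infty]\ \text{ exists a.s.},\qquad\bE\big[e^{-W^\theta(U)}\big]=e^{-\theta\ell(U)} .
\end{equation}

\begin{lemma}\label{onEI}
The events $E_I$ are disjoint subsets of $\{\zeta=\infty\}$, and $\bP(E_I)=e^{-xa}-e^{-xb}$. The weak limit $M_\infty$ is as described in Theorem \ref{general} (ii), and
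\begin{equation}\label{HI}
\bE[H(M_\infty);E_I]=x^2\int_Ig(\theta)e^{-x\theta}d\theta .
\end{equation}
On $E_I$, the diffuse part of $M_\infty$ is a.s.\ $c_\infty\ell$, where $c_\infty=\lim_td_t/Z_t$.
\end{lemma}

\begin{proof}
The inclusion in $\{\zeta=\infty\}$ is clear, and disjointness follows from Lemma \ref{scales} (b). Let $\theta=\theta_I$, and let $q$ range over the rational multiples of $x$ in $[0,x]$. Since $h_t(\theta)\cZ_t$ is a $\phi^\theta_t$-measure, the family $(W^\theta([0,q]))_q$ has the law of $(\cW([0,q]))_q$ for a $\phi_I$-measure $\cW$. Up to a null set, $E_I=\{0<W^\theta([0,x])<\infty\}$. On this event $M_t([0,q])\to W^\theta([0,q])/W^\theta([0,x])$ for all $q$, and these limits determine $M_\infty$.

So, given $E_I$, $M_\infty$ has the law of $\cW$ normalised, conditioned on its mass being positive and finite. Conditioning on finite mass amounts to removing the killing term $a$. The value of $\bP(E_I)$ and \eqref{HI} follow from Lemmas \ref{hetero} and \ref{scales} (a). The diffuse part of $M_\infty$ has density $d_I/W^\theta([0,x])$, which is $\lim_td_t/Z_t$ by Lemma \ref{scales} (c).

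If $b<\infty$, then $d_I=0$ and $\varrho_I$ has mass $b-a$, which gives (ii-a). If $b=\infty$, then $d_I>0$ or $\varrho_I$ is infinite. The subordinator is then a.s.\ positive at $x$, and (ii-b) follows from Lemma \ref{scales} (c).
\end{proof}

\subsection{The Eve and the convergence in total variation.}

Let $\hat\bP=\bP(\,\cdot\,|\,\zeta=\infty)$. Letting $t\to\infty$ in Lemma \ref{mart} gives, for continuous $\varphi$,
\begin{equation}\label{closed}
\hat\bE[M_\infty(\varphi)\,|\,\cG_s]=M_s(\varphi).
\end{equation}
By a monotone class argument, \eqref{closed} extends to every bounded random function $\varphi(\omega,y)$ that is measurable for the product of $\cG_s$ and the Borel sigma-field.

Set $\Delta_t=\sum_y\big(M_\infty(\{y\})-M_t(\{y\})\big)^2$. We apply \eqref{closed} at time $t$ to $\varphi(y)=M_t(\{y\})$ and expand the square. This gives $\hat\bE[\Delta_t]=\hat\bE[H(M_t)-H(M_\infty)]$. We now split $\{\zeta=\infty\}$ into $E_*$ and the $E_I$. By \eqref{HI}, and by Lemma \ref{hetero} applied to $u_t$,
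\begin{align}
\bE[\Delta_t;\zeta=\infty]+\bE[H(M_\infty);E_*]&=\bE[H(M_t);\zeta=\infty]-\sum_I\bE[H(M_\infty);E_I]\notag\\
&\le x^2\int_{\kappa_t}^{v_t}g_t(\theta)e^{-x\theta}d\theta-x^2\int_Og(\theta)e^{-x\theta}d\theta .\label{balance}
\end{align}
We have $g_t(\theta)\le\theta$, and $g$ vanishes on $(\kappa,v)\setminus O$. So the right side tends to $0$ by dominated convergence.

This has two consequences. First, $H(M_\infty)=0$ a.s.\ on $E_*$, so $M_\infty$ is a Dirac mass there. Second, let $S$ be the set of points that are atoms of $M_s$ for some rational $s$. Since $\sum_{y\notin S}M_\infty(\{y\})^2\le\Delta_t$ for all $t$, a.s.\ every atom of $M_\infty$ belongs to $S$.

The atoms of $M_s$ can be enumerated by $\cG_s$-measurable random points. If $y$ is one of them and $t\ge s$, then \eqref{closed} gives $M_t(\{y\})=\hat\bE[M_\infty(\{y\})|\cG_t]$, which converges a.s.\ to $M_\infty(\{y\})$. Thus $\hat\bP$-a.s., $M_t(\{y\})\to M_\infty(\{y\})$ for every atom $y$ of $M_\infty$.

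The diffuse part of $M_t$ is $c_t\ell$ with $c_t=d_t/Z_t$. That of $M_\infty$ is $c_\infty\ell$, with $c_\infty=0$ on $E_*$ and $c_\infty=\lim_tc_t$ on each $E_I$. Hence
\[
\var{M_t-M_\infty}=x(c_\infty-c_t)_++\sum_y\big(M_\infty(\{y\})-M_t(\{y\})\big)_+\longrightarrow0
\]
by dominated convergence. Together with \eqref{lsc} and Lemmas \ref{scales} and \ref{onEI}, this proves Theorem \ref{general}. \qed

\section{Proof of Theorem \ref{ergodic}.}\label{secerg}

\subsection{Preliminary lemmas.}

By stationarity we may take $\xi$ to be the canonical process on the space of cadlag paths indexed by $\R$ that vanish at $0$. The shifts $\sigma_t\xi=\xi_{t+\cdot}-\xi_t$ are then invertible and preserve $\bQ$. With the convention $Y_t(\xi,\pm\infty)=\pm\infty$, the flow \eqref{Y} satisfies
\[
Y_{s+t}(\xi,y)=Y_t(\sigma_s\xi,Y_s(\xi,y)).
\]
Condition \eqref{hyp} implies $\bQ[\xi_1^*]<\infty$, so $\xi_t/t\to0$ a.s.\ by the ergodic theorem. We denote by $\mu$ the product of $\bQ$ and Lebesgue measure on $\R$.

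The lemmas of this section use no property of $f$ other than \eqref{harnack}. Both \eqref{harnack} and the assumptions on $\xi$ are preserved when $(f,\xi)$ is replaced by $(-f(-\,\cdot),-\xi)$, which changes $Y_t(y)$ into $-Y_t(-y)$. We refer to this as \emph{symmetry}.

\begin{remark}\label{examples}
Condition \eqref{hyp} is stable under sums. It holds if $\bQ[(\xi_\delta^*)^p]=O(\delta)$ for some $p>1$, because $(z-K)_+\le z^pK^{1-p}$. This covers fractional Brownian motions by scaling, and centred L\'evy processes with bounded jumps by Doob's inequality. It also holds if the variation $V_t$ of $\xi$ on $[0,t]$ is integrable, because $\lfloor1/\delta\rfloor\,\bQ[(V_\delta-K)_+]\le\bQ[(V_1-K)_+]$. Hence it holds for all integrable L\'evy processes.
\end{remark}

\begin{lemma}\label{threshold}
For a.e.\ $\xi$ there is $y_*\in[-\infty,\infty]$ such that $Y_t(y)\to+\infty$ for all $y>y_*$ and $Y_t(y)\to-\infty$ for all $y<y_*$, blow-up being allowed. Moreover, $y_*<\infty$ iff $f(\infty)>0$, and $y_*>-\infty$ iff $f(-\infty)<0$.
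\end{lemma}

\begin{proof}
We use a variant of Poincar\'e's recurrence argument. The map $\Theta(\xi,y)=(\sigma_1\xi,Y_1(\xi,y))$, defined where $Y_1$ is finite, is injective. For a measurable subset $R$ of the domain of $\Theta^n$ we have $\mu(\Theta^nR)=\int_R\partial_yY_n\,d\mu$, and $\partial_yY_n>1$ by \eqref{jac}.

Let $N$ be a set of finite $\mu$-measure. Let $R$ be the set of points of $N$ that return to $N$ infinitely often, and let $R_n\subset R$ be the subset where the first return takes $n$ steps. By injectivity, the sets $\Theta^nR_n$ are disjoint subsets of $R$. Thus
\[
\sum_n\int_{R_n}\partial_yY_n\,d\mu\le\mu(R)=\sum_n\mu(R_n)<\infty,
\]
which forces $\mu(R)=0$.

We apply this to $N_K=\{(\xi,y):|y|\le K+|f(0)|+\xi_1^*\}$ for all integers $K\ge1$. If $(\xi,y)\notin N_K$ and $y>0$, then $Y_t>K$ on $[0,1]$, because $f(Y_s)\ge-|f(0)|$ as long as $Y_s\ge0$. Likewise $Y_t<-K$ on $[0,1]$ if $y<0$. It follows that $Y_t(\xi,y)$ tends to $+\infty$ or to $-\infty$ for $\mu$-a.e.\ $(\xi,y)$. Fubini's theorem and monotonicity in $y$ provide $y_*$.

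Suppose that $f(K)=c>0$ for some $K$. If $y>K+\sup_{t\ge0}(\xi_t-ct)$, then $Y$ never goes below $K$ and $Y_t\ge y-\xi_t+ct\to\infty$. So $y_*<\infty$. Suppose instead that $f(\infty)\le0$. Then $Y_t\le y-\xi_t$, so $y_*<\infty$ would imply $-\xi_n\to\infty$. By a theorem of Kesten \cite{Kes}, the partial sums $S_n$ of a stationary sequence satisfy $\liminf S_n/n>0$ a.s.\ on $\{S_n\to\infty\}$. Since $\xi_n/n\to0$, we get $y_*=\infty$ a.s. The last equivalence follows by symmetry.
\end{proof}

We set $\Gamma=e^{y_*}$. Then $\kappa\le\Gamma\le v$, and $\Gamma$ is positive, or finite, exactly when $\gamma$ is.

Let $\theta>\Gamma$. If $\theta<v$, then $h_t(\theta)\to\infty$, so $Z_t\to0$ on $\{W^\theta([0,x])<\infty\}$. By \eqref{W} this event has probability at least $e^{-x\theta}$. If $\theta\ge v$, extinction in finite time has probability $e^{-xv}\ge e^{-x\theta}$. Hence $\bP(Z_t\to0)\ge e^{-x\Gamma}$. In the same way, $\bP(Z_t\to\infty)\ge1-e^{-x\theta}$ for every $\theta<\Gamma$. This proves the first assertions of Theorem \ref{ergodic}.

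By Lemma \ref{scales} (b), no component of $O$ contains $\Gamma$. So for each component $I$,
\begin{equation}\label{sides}
\text{either }\ I\subset(0,\Gamma)\text{ and }E_I\subset B,\qquad\text{or }\ I\subset(\Gamma,\infty)\text{ and }E_I\subset C .
\end{equation}
It remains to find the components. For reals $y<y'$ and $L>0$ we set
\[
\Lambda=\Lambda(y,y',L)=\{\xi:\ Y_t(\xi,y)\ge y'\text{ for all }t\ge L\}.
\]
If $y>y_*(\xi)$, then $\xi\in\Lambda$ for all large $L$.

\begin{lemma}\label{transport}
Let $G(\xi,z)\ge0$ be measurable, with $G(\xi,\pm\infty)=0$. Then
\[
\int_{\Lambda\times[y,y']}\!\!\mu(d\xi,dw)\int_0^\infty G(\sigma_t\xi,Y_t(w))\,dt\ \le\ \bQ\Big[\un_\Lambda\int_0^\infty\!dt\int_{Y_t(y)}^{Y_t(y')}G(\sigma_t\xi,z)\,dz\Big]\ \le\ L\int G\,d\mu .
\]
\end{lemma}

\begin{proof}
The first inequality is the change of variable $z=Y_t(w)$, since $\partial_wY_t\ge1$. By stationarity and Fubini's theorem, the middle term equals $\int G(\xi,z)\,\ell(S_{\xi,z})\,\mu(d\xi,dz)$, where
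\[
S_{\xi,z}=\big\{t\ge0:\ \sigma_{-t}\xi\in\Lambda,\quad Y_t(\sigma_{-t}\xi,y)\le z<Y_t(\sigma_{-t}\xi,y')\big\}.
\]
If $s,t\in S_{\xi,z}$ and $t\ge s+L$, then
\[
z\ge Y_t(\sigma_{-t}\xi,y)=Y_s\big(\sigma_{-s}\xi,\,Y_{t-s}(\sigma_{-t}\xi,y)\big)\ge Y_s(\sigma_{-s}\xi,y')>z,
\]
which is absurd. So $S_{\xi,z}$ has diameter at most $L$.
\end{proof}

\subsection{Proof of Theorem \ref{ergodic} (ii-b), (ii-c) and (iii-b).}

\begin{lemma}\label{finite}
Assume that $f(\infty)<\infty$. Then a.s., $Y_t(y')-Y_t(y)$ is bounded in $t$ for all $y'>y>y_*$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to consider rational $y,y'$, and to work on $\Lambda(y,y',L)\cap\{y_*<y\}$ for an integer $L$. Both solutions tend to $+\infty$, and they do not blow up since $f$ is bounded above. We apply Lemma \ref{transport} to $G(\xi,z)=f'(z)\un_{\{z>0\}}$, whose integral is $f(\infty)-f(0)<\infty$. We find that a.s.\ on $\Lambda$,
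\[
\int_0^\infty\big(f(Y_t(y')\vee0)-f(Y_t(y)\vee0)\big)dt<\infty .
\]
For large $t$, the integrand is the derivative of $Y_t(y')-Y_t(y)$.
\end{proof}

Suppose that $0<D<\infty$. Then $v=\infty$. By Lemmas \ref{finite} and \ref{scales} (b), $I=(\Gamma,\infty)$ is a component of $O$. Since $\bP(E_I)=e^{-x\Gamma}\ge\bP(C)$, \eqref{sides} shows that $E_I=C$ a.s. By symmetry, if $-\infty<\Psi'(0+)<0$, then $\kappa=0$, $I=(0,\Gamma)$ is a component, and $E_I=B$ a.s. Theorem \ref{general} (ii-a) now gives Theorem \ref{ergodic} (ii-b).

In cases (ii-c) and (iii-b) the component is unbounded and $D<\infty$, so that $\Psi(\lambda)=D\lambda-\int(1-e^{-\lambda r})\pi(dr)$. We compute the quantities appearing in Theorem \ref{general} (ii-b). From \eqref{modul},
\begin{align*}
u_t(\lambda)&=\lambda\exp\Big(\xi_t-\int_0^tf(\log u_{s,t}(\lambda))\,ds\Big)\\
&=\lambda e^{\xi_t-Dt}+\int_0^tds\,e^{\xi_s-Ds}\int\big(1-e^{-ru_{s,t}(\lambda)}\big)\pi(dr),
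\end{align*}
where the second line comes from differentiating $e^{-Ds}w_s$. Since $f\le D$, $u_{s,t}(\lambda)$ increases to $\infty$ with $\lambda$. By monotone convergence and \eqref{Y},
\[
d_t=e^{\xi_t-Dt},\qquad n_t=\pi((0,\infty))\int_0^te^{\xi_s-Ds}ds,\qquad d_th_t(e^y)=\exp\Big(y-\int_0^t\big(D-f(Y_s(y))\big)ds\Big).
\]

In case (ii-c), $Y_s(y)\to-\infty$, so $D-f(Y_s(y))\to D-\Psi'(0+)>0$ and $d_th_t(e^y)\to0$. There is no dust, and therefore the settlers are dense.

In case (iii-b) we may assume $D>0$, since $\bP(C)=0$ otherwise. For $y>y_*$, \eqref{Y} gives $Y_s(y)/s\to D$. As $D-f$ is decreasing, there is dust iff the integral
\[
\int_0^\infty(D-f(z))\,dz=\int\pi(dr)\int_1^\infty\frac{1-e^{-\lambda r}}{\lambda^2}\,d\lambda
\]
is finite. The inner integral is bounded, and it is equivalent to $r\log(1/r)$ as $r\to0$. This is the announced criterion. The claims on the settlers follow from the formula for $n_t$, with $a=\Gamma$. \qed

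\subsection{Proof of Theorem \ref{ergodic} (ii-a) and (iii-a).}

Without noise, $J(y)=\int^\infty_y f'(z)dz/f(z)$ for $y>y_*$, which diverges when $f$ is unbounded. With noise, $Y$ could jump over the places where $f'$ is concentrated. We show that, on average over the starting point and the environment, it still spends a time of order at least $1/f(z)$ near each level $z$.

\begin{lemma}\label{infinite}
Assume that $f(\infty)=\infty$. For $\mu$-a.e.\ $(\xi,w)$ such that $w>y_*(\xi)$ and $Y(w)$ does not blow up, we have $J(w)=\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $y<y'$, $L$, $c$ and a set $R\subset\Lambda(y,y',L)\times[y,y']$ with $\mu(R)=3\ee>0$, on which $Y=Y(\xi,w)$ is finite, tends to $+\infty$ and satisfies $J\le c$. For large $z$ we set
\[
\tau_z=\inf\{t\ge0:Y_t>z\}\qquad\text{and}\qquad\delta=1/f(z).
\]
On $R$, $\tau_z$ is finite and tends to $\infty$ with $z$. By \eqref{hyp} we can fix $K$ and $z_0$ such that for all $z\ge z_0$,
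\[
0<\delta\le1,\qquad L\,\bQ[(\xi^*_\delta-K)_+]\le\ee\delta,\qquad\mu(R\cap\{\tau_z\ge1\})\ge2\ee .
\]

Let $z\ge z_0$, assume $\tau_z\ge1$, and let $t\in[\tau_z-\delta,\tau_z)$. Before $\tau_z$ we have $f(Y)\le f(z)$, so \eqref{Y} gives
\[
Y_t\le z\le Y_{\tau_z}\le Y_t+(\sigma_t\xi)^*_\delta+1 .
\]
Hence either $Y_t\in[z-1-K,z]$ or $G_z(\sigma_t\xi,Y_t)=1$, where
\[
G_z(\xi,r)=\un_{\{z-1-\xi^*_\delta\le r<z-1-K\}},\qquad\int G_z\,d\mu=\bQ[(\xi^*_\delta-K)_+].
\]
We integrate over $t$ and over $R\cap\{\tau_z\ge1\}$, and we bound the second alternative by Lemma \ref{transport}. This yields
\begin{equation}\label{occup}
\int_Rd\mu\int_0^\infty\un_{\{z-1-K\le Y_t\le z\}}\,dt\ \ge\ 2\ee\delta-\ee\delta=\frac{\ee}{f(z)} .
\end{equation}
Multiply \eqref{occup} by $f'(z)$ and integrate over $z\ge z_0$. By \eqref{harnack}, $\int_r^{r+K+1}f'(z)dz\le e^{K+1}f'(r)$ for every $r$. So the left side is at most $e^{K+1}\int_RJ\,d\mu<\infty$. The right side is $\ee\int_{z_0}^\infty f'(z)dz/f(z)=\infty$, a contradiction.
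\end{proof}

Let $D=\infty$. By Lemma \ref{infinite} and \eqref{J}, the open set $O\cap(\Gamma,\infty)$ is a.s.\ Lebesgue-null, hence empty. By \eqref{sides} we get $C\subset E_*$, and Theorem \ref{general} (i) provides an Eve on $C$. If $\Psi'(0+)=-\infty$, symmetry gives $O\cap(0,\Gamma)=\emptyset$ and $B\subset E_*$. The proof of Theorem \ref{ergodic} is complete. \qed

\section{Proof of Theorem \ref{sharp}.}\label{secsharp}

\subsection{Proof of Theorem \ref{sharp} (i).}

The function $\Psi_0(\lambda)=\lambda-2\int_0^\infty(1-e^{-\lambda r})e^{-r}dr$ is a branching mechanism. It corresponds to $f(y)=\tanh(y/2)$, which satisfies $f'(y)\le2e^{-|y|}$. Since $f$ is bounded, no solution of \eqref{Y} blows up, so $\kappa=0$ and $v=\infty$ for every $\xi$.

Let $F=\{y\in\R:e^y\notin G\}$. If $F$ is empty, take $\xi_t=2\lfloor t\rfloor$. Then $Y_t(y)\le y+2-t$, so $J$ is finite everywhere and $O=G$.

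Otherwise, let $(c_k)_{k\ge0}$ be a dense sequence in $F$, with repetitions allowed, that contains every finite endpoint of a component of $\R\setminus F$. For $n\ge1$, let $k(n)$ be the exponent of $2$ in $n$. We take $\xi=0$ on $[0,1)$ and $\xi$ constant on each $[n,n+1)$. The jump at time $n$ is chosen recursively so that $Y_n(c_{k(n)})=0$. Since $f(0)=0$, the solution $Y(c_{k(n)})$ stays at $0$ during $[n,n+1)$. Each $k$ is used infinitely often, so $J(c_k)=\infty$. As $O$ is open, \eqref{J} gives $O\subset G$.

Now let $y\notin F$, and let $c_k$ be a finite endpoint of its component in $\R\setminus F$. The distance $|Y_t(y)-Y_t(c_k)|$ is non-decreasing. It grows by at least $f(|y-c_k|)>0$ on each interval $[n,n+1)$ with $k(n)=k$. These $n$ form an arithmetic progression, so the distance grows at least linearly. At every time $t\ge1$, some solution started in $F$ is at $0$. Since the flow preserves the order, $|Y_t(y)|$ is at least the smallest of these one or two distances. Hence $|Y_t(y)|$ grows at least linearly, $J(y)<\infty$, and $e^y\in O$. \qed

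\subsection{Proof of Theorem \ref{sharp} (ii).}

We use the trichotomy of Kesten and Erickson \cite[Theorem 7.2]{Kyp}. If $\xi$ is a L\'evy process with $\bQ[|\xi_1|]=\infty$, then a.s.\ $\xi_t/t\to-\infty$, or a.s.\ $\xi_t/t\to+\infty$, or a.s.\ $\limsup\xi_t/t=-\liminf\xi_t/t=\infty$.

\smallskip
\noindent\textbf{The case $\xi_t/t\to-\infty$.} For $j\ge1$, choose $t_j\ge1$ such that the event $\{\xi_t\le-2^jt\text{ for all }t\ge t_j\}$ has probability at least $1-2^{-j}$. Almost surely, all but finitely many of these events occur. Set $L_j=2^jt_j$ and
\[
f_j(y)=\frac1{L_j}\int_0^{L_j}\frac{dz}{1+e^{z-y}},\qquad f=\sum_{j\ge1}f_j,\qquad\Psi(\lambda)=\lambda f(\log\lambda).
\]
Then $0<f(y)\le\log(1+e^y)$, $f_j(\infty)=1$ and $f_j'(y)\le L_j^{-1}\min(1,e^{L_j-y})$. The function $\Psi$ is a convergent positive mixture of the functions
\[
\frac{\lambda^2}{\lambda+c}=\int_0^\infty(e^{-\lambda r}-1+\lambda r)\,c^2e^{-cr}dr,
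\]
so it is a branching mechanism, and $D=\infty$.

Since $f$ grows at most linearly, no solution blows up. Moreover $Y_t(y)\ge y-\xi_t$. Hence each integral $\int_0^\infty f_j'(Y_t(y))dt$ is finite, and for all large $j$ it is at most
\[
\frac1{L_j}\Big(t_j+e^{-y}\int_{t_j}^\infty e^{-2^j(t-t_j)}dt\Big)\le2^{-j}(1+e^{-y}).
\]
So $J(y)<\infty$ for every $y$, and $O=(0,\infty)$. As $h_t(\theta)\to\infty$, Theorem \ref{general} shows that a.s.\ $C$ occurs and there is no Eve.

\smallskip
\noindent\textbf{The case $\xi_t/t\to+\infty$.} Build $f$ as above from $-\xi$, and set $\Psi(\lambda)=-\lambda f(-\log\lambda)$. Then $-\Psi$ is a convergent positive mixture of the functions
\[
\frac{\lambda}{1+c\lambda}=\int_0^\infty(1-e^{-\lambda r})\,c^{-2}e^{-r/c}dr .
\]
So $\Psi$ is a branching mechanism, and $\Psi'(0+)=-\infty$. By symmetry, $O=(0,\infty)$ and $h_t(\theta)\to0$. Thus a.s.\ $B$ occurs and there is no Eve.

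\smallskip
\noindent\textbf{The oscillating case.} Take $\Psi=\Psi_0$, so that $\zeta=\infty$. Since $|f|\le1$,
\[
\lambda e^{\xi_t-\xi_s-(t-s)}\le u_{s,t}(\lambda)\le\lambda e^{\xi_t-\xi_s+(t-s)} .
\]
The lower bound gives $Z_t\ge xd_t\ge xe^{\xi_t-t}$. The upper bound shows that $e^{-\xi_t-t}Z_t$ is a nonnegative supermartingale, hence a.s.\ bounded. Therefore $\limsup Z_t=\infty$ and $\liminf Z_t=0$, and none of $A,B,C$ occurs. \qed

\end{document}
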